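\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^2}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eb}{\overline{\mathcal{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sa}{\mathsf{S}}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Global strong solutions: the exact range of kernels]{Global Strong Solutions of the Boltzmann Equation without Angular Cut-off: the Exact Range of Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gressman and Strain proved that perturbations of a Maxwellian which are small in $L^2_vH^N_x$ yield global, exponentially decaying solutions of the Boltzmann equation for power-law kernels with $\gamma>-\min\{2s,3/2\}$. We find the exact range of this theorem. Let the kernel be $|v-v_*|^\gamma b(d\theta)$, where $\gamma>-3$ and $b$ is \emph{any} non cut-off measure with finite momentum transfer. Then global well-posedness for such data holds if and only if $\gamma+2s(b)>-3/2$, where $s(b)$ is an explicit index. Outside this range there is norm inflation or non-existence, and uniform continuity fails even for non-negative densities. The positive half is proved for measure-valued kernels which need not factor and need no regularity in either variable, with constants that are uniform in the kernel. We also give a necessary and sufficient condition for exponential decay.
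\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, main theorem, and historical remarks}

Boltzmann's equation of 1872 sees the molecules of a dilute gas only through the collision kernel. In 1974 Ukai \cite{U} showed that Maxwellian equilibria are stable when the kernel obeys Grad's angular cut-off. In 2009 Gressman and Strain \cite{GS09} removed the cut-off. For kernels $|v-v_*|^\gamma b(\cos\theta)$ with
\begin{equation}\label{power}
\sin\theta\, b(\cos\theta)\approx\theta^{-1-2s},\qquad 0<s<1,
\end{equation}
and $\gamma>-\min\{2s,3/2\}$, they obtained a unique global solution, decaying exponentially, for all data that are small in $L^2_vH^N_x$, $N\ge3$. These data carry no velocity derivatives and no additional weights. This paper asks for which kernels such a theorem is true.

We consider
\begin{equation}\label{Boltz}
\partial_tF+v\cdot\nabla_xF=\mathcal Q(F,F),\qquad x\in\mathbb T^3=(\R/2\pi\mathbb Z)^3,\quad v\in\R^3,
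\end{equation}
where the torus has normalized measure and
\[
\mathcal Q(G,F)(v)=\int_{\R^3}dv_*\int_{(0,\pi/2]}\beta_r(d\theta)\,\av\big[G'_*F'-G_*F\big],\qquad r=|v-v_*|.
\]
Here $F'=F(v')$, $G_*=G(v_*)$, $G'_*=G(v'_*)$, and
\[
v'=\frac{v+v_*}2+\frac r2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac r2\sigma .
\]
The symbol $\av$ is the mean over the circle of $\sigma\in\sph$ that make the angle $\theta$ with $v-v_*$. The kernel $(\beta_r)_{r>0}$ is a measurable family of non-negative Borel measures. A classical kernel $B$, symmetrized as usual, corresponds to $\beta_r=2\pi B\sin\theta\,d\theta$.

\subsection{The collision kernel}
Our hypotheses involve only the function
\[
\Psi(r,\lambda)=\int\min(1,\lambda^2\theta^2)\,\beta_r(d\theta).
\]
It is non-decreasing in $\lambda$, the quotient $\Psi/\lambda^2$ is non-increasing, and $\Psi(r,1)$ is comparable to the momentum transfer. We assume that there are $A,r_0\ge1$ with the following properties.
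\begin{itemize}
\item At large relative speeds, $A^{-1}\le\Psi(r_0,1)\le A$ and
\begin{equation}\label{K1}
\Psi(r,\lambda)\le A\Big(\frac r{r'}+\frac{r'}r\Big)^A\Psi(r',\lambda),\qquad r,r'\ge r_0,\ \lambda\ge1.
\end{equation}
\item At small relative speeds, for some $\kappa$ with $\int_0^{r_0}\kappa(r)^2r^2dr\le A$,
\begin{equation}\label{K2}
\Psi(r,\lambda)\le\kappa(r)\,\Psi(r_0,\lambda r_0/r),\qquad 0<r<r_0,\ \lambda\ge1.
\end{equation}
\end{itemize}
Thus $\beta_r$ may have atoms, may depend discontinuously on $r$, and may vanish for $r<r_0$.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $M=\sqrt\mu$. We write $F=\mu+Mf$ and normalize the data by
\begin{equation}\label{cons}
\int_{\mathbb T^3\times\R^3}(1,v,|v|^2)\,Mf_0\,dx\,dv=0.
\end{equation}
The $L^2$ norm in the velocity variables is denoted by $\|\cdot\|$. Put
\[
\Lambda^2=1+\mathcal H-\Delta_{\sph},\qquad \mathcal H=-\Delta_v+\tfrac14|v|^2-\tfrac32 .
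\]
Fix a smooth, radial, non-increasing $\chi$ which equals $1$ for $|v|\le1$ and $0$ for $|v|\ge2$. Let $R_j=2^jr_0$, $\chi_{\le j}=\chi(\cdot/R_j)$, $\chi_0=\chi_{\le0}$, and $\chi_j=\chi_{\le j}-\chi_{\le j-1}$ for $j\geq1$. The dissipation space $D$ has the norm
\[
|f|_D^2=\sum_{j\ge0}N_j(\chi_jf)^2,\qquad N_j(f)=\|\Psi(R_j,\Lambda)^{1/2}f\| .
\]
In terms of Fourier coefficients in $x$, set $\|f_0\|_{\mathbb A}=\sum_n\|\hat f_0(n)\|$ and
\[
\|f\|_{X_T}=\sum_{n\in\mathbb Z^3}\Big\{\sup_{0\le t\le T}\|\hat f(t,n)\|+\Big(\int_0^T|\hat f(t,n)|_D^2\,dt\Big)^{1/2}\Big\}.
\]

\begin{theorem}[Main Theorem]\label{main}
Assume \eqref{K1} and \eqref{K2}, fix $N\ge0$, and let $\nu_0=\inf_{r\ge r_0}\Psi(r,r)$. There are $\eta_0,c,C>0$, depending only on $A$, $r_0$ and $N$, with the following property. If $f_0\in L^2_vH^N_x$ satisfies \eqref{cons} and $\|f_0\|_{\mathbb A}\le\eta_0$, then \eqref{Boltz} has a unique global solution $F=\mu+Mf$ with $f\in X_T$ for every $T$. It satisfies
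\[
\sup_{t\ge0}e^{2c\nu_0t}\|f(t)\|^2_{L^2_vH^N_x}+\int_0^\infty\|f(t)\|^2_{D_vH^N_x}\,dt\le C\|f_0\|^2_{L^2_vH^N_x},
\]
and $f(t)\to0$ in $L^2_vH^N_x$. Two such solutions obey $\|f-\tilde f\|_{X_\infty}\le C\|f_0-\tilde f_0\|_{\mathbb A}$, and $F\ge0$ if $F_0\ge0$.

If $\nu_0=0$, there is no uniform rate of decay: for every $T$ there are arbitrarily small data, independent of $x$ and with $F_0\ge0$, such that $\|f(T)\|\ge\frac12\|f_0\|$.
\end{theorem}

For $N>3/2$ we have $\|f_0\|_{\mathbb A}\lesssim\|f_0\|_{L^2_vH^N_x}$, and uniqueness holds in the class $L^\infty_tL^2_vH^N_x\cap L^2_tD_vH^N_x$. For the kernels of \cite{GS09} we have $\nu_0>0$, and $D$ is the space $N^{s,\gamma}$ of that paper: both squared norms are equivalent to $\ang{Lf,f}+\|f\|^2$, with $L$ as in Section \ref{sec:not}. So Theorem \ref{main} contains the main theorem of \cite{GS09}.

Now let $\beta_r=r^\gamma b$, where $b$ is any measure with $0<\int\theta^2b(d\theta)<\infty$. Put $\psi(\lambda)=\int\min(1,\lambda^2\theta^2)\,b(d\theta)$ and
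\[
s(b)=\sup\Big\{s\in[0,1]:\ \inf_{\tau,\lambda\ge1}\frac{\psi(\tau\lambda)}{\tau^{2s}\psi(\lambda)}>0\Big\}.
\]
This is half of a lower Matuszewska index \cite{BGT}. It equals $s$ in the case \eqref{power}, and $0$ for a logarithmic singularity. Condition \eqref{K1} holds with $r_0=1$. If $\gamma+2s(b)>-3/2$, then \eqref{K2} holds with $\kappa=Cr^{\gamma+2s}$ for a suitable $s$. When $\gamma>-3/2$ we may take $\kappa=r^\gamma$, and then \emph{the constants in Theorem \ref{main} depend on $b$ only through $\psi(1)$}.

\begin{theorem}[The exact range]\label{range}
Let $\beta_r=r^\gamma b$, where $\gamma>-3$, $\int b(d\theta)=\infty$ and $\int\theta^2b(d\theta)<\infty$. If
\[
\gamma+2s(b)>-3/2,
\]
then Theorem \ref{main} applies, and the decay is uniformly exponential exactly when $\inf_{r\ge1}r^\gamma\psi(r)>0$. If $\gamma+2s(b)\le-3/2$, then the conclusion of Theorem \ref{main} is false. More precisely, there is $c>0$ such that the following hold for all small $\eta>0$ and all $\epsilon,T,C>0$, with data in $C_c^\infty(\R^3_v)$ which satisfy \eqref{cons} and have $L^2$ norm at most $\eta$.
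\begin{itemize}
\item[(i)] For some such datum there is no spatially homogeneous weak solution with $\sup_{t\le T}\|f(t)\|\le C$.
\item[(ii)] There are two such data, with $F_0,\tilde F_0\ge0$ and $\|f_0-\tilde f_0\|\le\epsilon$, for which any spatially homogeneous weak solutions bounded by $C$ in $L^\infty(0,T;L^2)$ satisfy $\sup_{t\le T}\|f(t)-\tilde f(t)\|\ge c\eta$.
\end{itemize}
\end{theorem}

Theorem \ref{main} also applies to the true kernels of intermolecular potentials, which in general do not factor. The Appendix shows that exponential decay is then decided by the core of the potential alone.

\subsection{Review of the non cut-off theory}
The theorem of \cite{GS09} was extended to soft potentials in \cite{GS11}, using velocity derivatives, and a parallel theory in the whole space is due to Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY}. The paper \cite{GS11} also confirmed the conjecture of Mouhot and Strain \cite{MS} that, under \eqref{power}, a spectral gap exists exactly when $\gamma+2s\ge0$. The spatial regularity was lowered by Morimoto and Sakamoto \cite{MoSa}.

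The closest earlier result is that of Duan, Liu, Sakamoto and Strain \cite{DLSS}. They introduced the norms $\mathbb A$ and $X_T$, and treated \eqref{power} with $\gamma>\max\{-3,-3/2-2s\}$. Theorem \ref{range} shows that the restriction $\gamma+2s>-3/2$ cannot be removed or made non-strict. Estimates that are uniform along particular truncations of \eqref{power} were found by He and Zhou \cite{HZ} and by Duan, He, Yang and Zhou \cite{DHYZ}. The latter work treats the grazing limit for $-3<\gamma\le0$, $1/2<s<1$ and $\gamma+2s>-1$.

Other classes of data, with polynomial tails or little regularity, are studied in \cite{AMSY,SS,CNY}, and uniqueness of rough solutions in \cite{DS}. Theorem \ref{main} does not contain these results. All the works just mentioned assume a product kernel with a power-law angular factor. General kernels are allowed in the theory of renormalized solutions of Alexandre and Villani \cite{AV}, where uniqueness is not available.

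\subsection{Possibilities for the future, and extensions}
The most optimistic statement would be that Theorem \ref{main} holds whenever the momentum transfer is bounded above and below. This is false, by an example at the end of Section \ref{sec:ill}. We do not prove that \eqref{K1} and \eqref{K2} are necessary for general kernels; our necessary and sufficient condition concerns the kernels of Theorem \ref{range}. We also do not study rates of decay for weighted data when $\nu_0=0$.

\section{Notation, reformulation, the main estimates, and our strategy}\label{sec:not}

Until the end of Section \ref{sec:glob} we assume \eqref{K1} and \eqref{K2}. The constants in $\lesssim$ and $\approx$ depend only on $A$ and $r_0$, and in Section \ref{sec:glob} also on $N$.

\subsection{Reformulation}
Let $\Gamma(g,h)=M^{-1}\mathcal Q(Mg,Mh)$ and $Lf=-\Gamma(M,f)-\Gamma(f,M)$. Then \eqref{Boltz} becomes
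\begin{equation}\label{pert}
\partial_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f).
\end{equation}
Let $\bP$ be the orthogonal projection onto $\mathcal N=\operatorname{span}\{M,v_iM,|v|^2M\}$.

We work with functions of the pair $(v,v_*)$. Write $(h\otimes g)(v,v_*)=h(v)g(v_*)$ and $h\odot g=h\otimes g+g\otimes h$. Use the coordinates $V=(v+v_*)/2$ and $z=v-v_*=r\omega$. The operator $\Sa_\theta\Theta=\av\Theta(v',v'_*)$ acts only in $\omega$. It multiplies spherical harmonics of degree $l$ by the Legendre polynomial $P_l(\cos\theta)$, so it is a self-adjoint contraction. It commutes with functions of $(V,r)$, in particular with functions of $|v|^2+|v_*|^2$.

For $\Theta,\Xi\in L^2(\R^6)$, almost every $r$, and all $\theta$, define
\[
\E_{r,\theta}(\Theta,\Xi)=r^2\int_{\R^3}dV\int_{\sph}d\omega\ \Xi\,(1-\Sa_\theta)\Theta .
\]
Let $\E$ and $\Eb$ be the integrals of $\E_{r,\theta}$ and $|\E_{r,\theta}|$ against $\beta_r(d\theta)\,dr$, and put $\E(\Theta)=\E(\Theta,\Theta)$. The usual weak forms read
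\begin{equation}\label{weak}
\ang{\Gamma(g,h),f}=-\E(h\otimes g,f\otimes M),\qquad \ang{Lf,h}=\tfrac12\E(f\odot M,h\odot M),
\end{equation}
and we take them as definitions. Since $\Sa_\theta$ fixes $p\odot M$ for $p\in\mathcal N$, we have $Lp=0$ and $\bP\Gamma(f,f)=0$.

\subsection{Main estimates}
\begin{lemma}\label{upper}
For $g,h,f\in D\cap L^2$,
\[
\Eb(h\otimes g,f\otimes M)\lesssim\big(\|g\|\,|h|_D+|g|_D\,\|h\|\big)|f|_D,\qquad \E(f\otimes M)\lesssim|f|_D^2 .
\]
\end{lemma}

\begin{lemma}\label{coer}
For $f\in D\cap L^2$ we have $\ang{Lf,f}\approx|(I-\bP)f|_D^2$.
\end{lemma}

By density, $\Gamma(g,h)$ belongs to the dual space $D'$, and $L:D\to D'$ is bounded.

\subsection{Outline of the article, and overview of our proof}
Section \ref{sec:phys} estimates the collision form at a single angular scale, in terms of Peetre's $K$-functional. The choice of $\Lambda$ follows the description of Maxwell molecules by Lerner, Morimoto, Pravda-Starov and Xu \cite{LMPX}.

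The main difficulty is that the cancellation lemma and the dual formulation of \cite{GS09} differentiate the kernel in $r$. We put that derivative on a spherical mean of $g$ instead. Spherical means gain a derivative in $L^2$, which is the mechanism behind Lions's regularity of the gain term \cite{Lions}. We need this gain on each sphere $|v|=\mathrm{const}$. There it is a form of the trace identity of Finch, Patch and Rakesh \cite{FPR}, and we include a short proof.

Sections \ref{sec:tri} and \ref{sec:coer} prove Lemmas \ref{upper} and \ref{coer}, and Section \ref{sec:glob} proves Theorem \ref{main}. Section \ref{sec:ill} proves Theorem \ref{range} by computing the weak limits of highly oscillating solutions.

\section{Physical decomposition and related estimates}\label{sec:phys}

\subsection{Norms at a single angle}
For $l\ge0$ and $0<\theta\le\pi/2$,
\begin{equation}\label{leg}
1-P_l(\cos\theta)\approx\min(1,l^2\theta^2).
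\end{equation}
The upper bound follows from $|P_l|\le1$ and $|P_l'|\le P_l'(1)=l(l+1)/2$. If $l\sin\theta\ge1$, the lower bound follows from Bernstein's inequality $|P_l(\cos\theta)|^2\le2/(\pi l\sin\theta)$ \cite[Theorem 7.3.3]{Sz}. If $l\sin\theta\le1$, then $1-\cos\theta\le l^{-2}$, and it follows from Taylor's formula at $1$ with $|P_l''|\le(l-1)l(l+1)(l+2)/8$.

Let $\Omega=(-\Delta_\omega)^{1/2}$, whose non-zero eigenvalues exceed $1$. By \eqref{leg},
\begin{equation}\label{EPsi}
1-\Sa_\theta\approx\min(1,\theta^2\Omega^2),\qquad \E(\Theta)\approx\|\Psi(r,\Omega)^{1/2}\Theta\|^2,
\end{equation}
and the second relation holds for each $r$ separately. Define
\begin{gather*}
K(\theta,f)=\|\min(1,\theta\Lambda)f\|,\\
J(\theta,\Theta)=\|\min(1,\theta\Omega)\Theta\|,\qquad J'(\theta,\Theta)=\|\min(1,\theta\Omega/r)\Theta\| .
\end{gather*}
Then $N_j(f)^2=\int K(\theta,f)^2\beta_{R_j}(d\theta)$. By the spectral theorem,
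\begin{equation}\label{Kfun}
K(\theta,f)\approx\inf_{f=f^\sharp+f^\flat}\big(\|f^\sharp\|+\theta\|\Lambda f^\flat\|\big),
\end{equation}
and the \emph{spectral splitting} $f^\flat=\ind_{\theta\Lambda\le1}f$ is optimal up to a constant. The same holds for $J$ and $J'$. Moreover,
\[
\|\Lambda f\|\approx\|\ang vf\|+\|\nabla f\|+\|v\wedge\nabla f\|,\qquad
\|\Omega\Theta\|=\tfrac12\|z\wedge(\nabla_v-\nabla_{v_*})\Theta\| .
\]
Thus \eqref{Kfun} gives, for radial $\varphi$,
\begin{equation}\label{Kprop}
\begin{gathered}
\|\min(1,\theta\ang v)f\|\lesssim K(\theta,f),\qquad K(\theta,|f|)\lesssim K(\theta,f),\\
K(\theta,\varphi f)\lesssim\|\varphi\|_{W^{1,\infty}}K(\theta,f).
\end{gathered}
\end{equation}
A fixed dilation of $f$ changes $K$ by a bounded factor.

In Sections \ref{sec:phys}--\ref{sec:coer} we write $f_j=\chi_jf$. By \eqref{K1} and \eqref{Kprop},
\begin{equation}\label{Nprop}
N_i(f)\lesssim2^{A|i-j|}N_j(f),\qquad \Psi(R_j,R_j)\|f_j\|^2\lesssim N_j(f_j)^2 .
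\end{equation}
Let $m(v)=\Psi(\max(|v|,r_0),1)$, so that $\ang v^{-A}\lesssim m\lesssim\ang v^A$. Then
\begin{equation}\label{Dlow}
\nu_0\|f\|^2+\|m^{1/2}f\|^2\lesssim|f|_D^2 .
\end{equation}
Schwartz functions lie in $D$ and in $D'$, so $\bP$ is bounded on $D$. Multiplication by $\chi_{\le k}$ is uniformly bounded on $D$ and tends strongly to the identity. Cutting off finite Hermite sums shows that $C_c^\infty$ is dense in $D$ and in $D\cap L^2$.

\begin{proposition}\label{tensor}
Let $[\rho]=\|\ang v\rho\|+\|\ang v\nabla\rho\|$. For $0<\theta\le\pi/2$,
\begin{align}
J(\theta,u\otimes\rho)&\lesssim[\rho]\,K(\theta,u),\label{Ta}\\
J'(\theta,k(r)\,u\otimes\rho)&\lesssim\|k(|\cdot|)\|_{L^2(\R^3)}\|\rho\|_{W^{1,\infty}}K(\theta,u),\label{Tb}\\
J'(\theta,h\otimes g)&\lesssim\|g\|K(\theta,h)+\|h\|K(\theta,g),\label{Tc}\\
J(\theta,W\Theta)&\lesssim(\|W\|_\infty+\|\nabla_\omega W\|_\infty)\big(J(\theta,\Theta)+\theta\|\Theta\|\big).\label{Td}
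\end{align}
\end{proposition}

\begin{proof}
Use the spectral splittings of $u$, $h$, $g$ and $\Theta$. As the smooth parts take $u^\flat\otimes\rho$, $k\,u^\flat\otimes\rho$, $h^\flat\otimes g^\flat$ and $W\Theta^\flat$. Estimate them by the product rule, and the remainders in $L^2$. For \eqref{Ta} use $|z\wedge\nabla u|\le|v\wedge\nabla u|+|v_*||\nabla u|$ and $r\lesssim\ang v\ang{v_*}$. For \eqref{Tb} and \eqref{Tc} use that $\Omega$ commutes with $k(r)$ and that $\|r^{-1}k\,\Omega\Theta\|\le\|k\nabla_z\Theta\|$.
\end{proof}

\begin{proposition}\label{concave}
Let $q\ge0$ be non-decreasing on $(0,\infty)$ and constant on $[1,\infty)$, with $q(\theta)/\theta^2$ non-increasing. If $r,R\ge r_0$ and $r\approx R$, then $\int q\,d\beta_r\lesssim\int q\,d\beta_R$.
\end{proposition}

\begin{proof}
The least concave majorant of $\tau\mapsto q(\sqrt\tau)$ is at most twice this function, and it is constant for $\tau\ge1$. So it is a positive mixture of a constant and of the functions $\min(1,\lambda^2\tau)$, $\lambda\ge1$. Apply \eqref{K1} to each of these; the constant is the limit $\lambda\to\infty$.
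\end{proof}

\subsection{Spherical means}
\begin{proposition}\label{means}
Let $G\in C_c^\infty$ be supported in $|x|\le\varrho/2$, and let $u(r,v)$ be its mean over the sphere with center $v$ and radius $r$. Then
\[
\int_{\sph}d\omega\int_0^\infty dr\,|\partial_ru(r,\varrho\omega)|^2\lesssim\varrho^{-4}\|G\|^2 .
\]
\end{proposition}

\begin{proof}
By scaling, take $\varrho=1$. Let $n_\omega$ be the density of the image of $G\,dx$ under $x\mapsto x\cdot\omega-|x|^2/2$. Then $n_\omega((1-r^2)/2)=4\pi r\,u(r,\omega)$, and $u(r,\omega)$ vanishes unless $1/2\le r\le3/2$. By Poincar\'e's inequality it suffices to bound $\int\|n_\omega'\|_{L^2(\R)}^2d\omega$.

Put $d=|x-y|$ and $\tau=(|x|^2-|y|^2)/2$, so that $|\tau|\le d/2$ on the support. Then
\[
\int_{\sph}\!\int_\R k^2e^{-\epsilon k^2}|\hat n_\omega(k)|^2dk\,d\omega
=\iint G(x)G(y)\frac{4\pi}d\int_\R ke^{-\epsilon k^2}\sin(kd)\cos(k\tau)\,dk\,dx\,dy .
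\]
We have $\int_\R ke^{-\epsilon k^2}\sin(ka)\,dk=\frac12\sqrt\pi\,a\epsilon^{-3/2}e^{-a^2/4\epsilon}$, and here $a=d\pm\tau\in[d/2,3d/2]$. So the kernel is $O(\epsilon^{-3/2}e^{-d^2/16\epsilon})$. Apply Schur's test and let $\epsilon\to0$.
\end{proof}

\subsection{Cancellations}
\begin{proposition}\label{cancel}
Let $R\ge32$ and $0<t\le1/(2R)$. Let $\rho$ be smooth and supported in $|v|\le R/16$, with $|\rho|+|\nabla\rho|+|\nabla^2\rho|\lesssim M^{1/2}$. Let $\theta=\theta(r)\in(0,1/(2R)]$ and $\zeta=\zeta(r)$ be measurable, with
\[
|\zeta|\le\min(1,t^2/\theta^2)\,\ind_{R/4\le r\le4R}.
\]
Then for $g,h,f\in L^2$ the form
\[
\T(h,f)=\iint\zeta\,hg_*\av(f'\rho'_*-f\rho_*)\,dv\,dv_*
\]
satisfies $|\T(h,f)|\lesssim\|g\|K(t,h)K(t,f)$.
\end{proposition}

\begin{proof}
By density assume $g\in C_c^\infty$. Split $h$ and $f$ spectrally at scale $t$. By \eqref{EPsi}, $|\zeta|(1-\Sa_\theta)\lesssim\min(1,t\Omega)$. Hence \eqref{Ta} gives
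\[
|\T(h^\sharp,f)|\lesssim\|g\|\,\|h^\sharp\|\,K(t,f).
\]
It remains to prove, for $h=h^\flat$, that
\begin{equation}\label{goal}
|\T(h,f)|\lesssim t^2\|g\|\|\Lambda h\|\|\Lambda f\|,\qquad |\T(h,f)|\lesssim t\|g\|\|\Lambda h\|\|f\|.
\end{equation}
The first bound is then used for $f^\flat$ and the second for $f^\sharp$.

\emph{Differences of $\rho$.} On the support of $\zeta$ we have $|v'_*-v_*|\le2R\theta\le1$, and $\av(v'_*-v_*)=z\sin^2(\theta/2)$. By Taylor's formula,
\begin{equation}\label{rho}
\begin{gathered}
|\rho'_*|\lesssim(M_*M'_*)^{1/8},\qquad |\rho'_*-\rho_*|\lesssim R\theta\,(M_*M'_*)^{1/8},\\
|\av(\rho'_*-\rho_*)|\lesssim R^2\theta^2M_*^{1/4}.
\end{gathered}
\end{equation}

\emph{Differences for fixed $v_*$.} Use polar coordinates $v=v_*+r\omega$. Let $\ind$ be the indicator of $R/4\le r\le4R$; all norms in this step are in $v$. Then
\begin{equation}\label{vstar}
R\|\ind h\|+\|z\wedge\nabla h\|+\|\nabla h\|\lesssim\ang{v_*}\|\Lambda h\| .
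\end{equation}
We have $v'=v_*+cr\omega'$, where $c=\cos(\theta/2)$ and $\omega'$ is uniform on the circle at angle $\theta/2$ from $\omega$. Let $\mathsf s$ denote the mean over that circle, and put $h^c(r,\omega)=h(cr,\omega)$. Thus $\av h'=\mathsf sh^c$.

Since $r(1-c)\le R\theta^2$, we have $|h^c-h|\le R\theta^2\mathcal M(\partial_rh)$. Here $\mathcal M$ is the one-dimensional Hardy--Littlewood maximal function in $r$, over intervals of length at most $1$. It does not depend on $\theta$. Therefore
\begin{equation}\label{radial}
\|\zeta(h^c-h)\|\lesssim Rt^2\|\nabla h\|,\qquad \||\zeta|^{1/2}(h^c-h)\|\lesssim t\|\nabla h\| .
\end{equation}
By \eqref{leg}, $0\le1-\mathsf s\lesssim\theta^2(-\Delta_\omega)$ on each sphere. Write $h'-h$ as the sum of a radial and an angular difference. Then \eqref{vstar} and \eqref{radial} give
\begin{equation}\label{diff}
\int|\zeta|\big(\av|h'-h|^2+R^2\theta^2h^2\big)dv\lesssim t^2\ang{v_*}^2\|\Lambda h\|^2 .
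\end{equation}
They also give
\begin{equation}\label{second}
\begin{aligned}
\Big|\int\zeta h\av(f'-f)\,dv\Big|&=\Big|\int\zeta h\,(\mathsf s-1)f\,dv+\int\zeta\,(\mathsf sh)(f^c-f)\,dv\Big|\\
&\lesssim t^2\ang{v_*}^2\|\Lambda h\|\|\Lambda f\| .
\end{aligned}
\end{equation}

\emph{The first bound in \eqref{goal}.} Write
\[
f'\rho'_*-f\rho_*=(f'-f)\rho_*+(f'-f)(\rho'_*-\rho_*)+f(\rho'_*-\rho_*).
\]
Use \eqref{second} for the first term. Use \eqref{rho}, Cauchy--Schwarz in $v$, and \eqref{diff} for the other two. What remains is $\int|g_*|\ang{v_*}^2M_*^{1/8}dv_*\lesssim\|g\|$.

\emph{The second bound in \eqref{goal}.} Put $G=\rho g$. Since $\Sa_\theta$ is self-adjoint,
\[
\T(h,f)=\iint\zeta f\av\big[(\rho_*-\rho'_*)h'g'_*+\rho'_*g'_*(h'-h)+h(G'_*-G_*)\big]dv\,dv_* .
\]
Apply \eqref{rho} and Cauchy--Schwarz to the first two terms, and then exchange $(v,v_*)$ with $(v',v'_*)$. By \eqref{diff} they contribute at most
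\[
C\|f\|\Big(\iint|\zeta|M_*^{1/4}g_*^2\big(R^2\theta^2h^2+\av|h'-h|^2\big)dv\,dv_*\Big)^{1/2}\lesssim t\|f\|\|g\|\|\Lambda h\| .
\]
Since $v-v'_*=v'-v_*=cr\omega'$, the third term equals $\int fhZ\,dv$, where
\[
Z(v)=4\pi\int\zeta(r)\big[u(cr,v)-u(r,v)\big]r^2dr
\]
and $u$ is the spherical mean of $G$. The function $Z$ vanishes unless $R/8\le|v|\le5R$.

Suppose first that $G$ is supported in $|x|\le a$, where $1\le a\le R/16$. Then only the values of $r$ with $|r-|v||\le a+1$ contribute. The maximal function argument gives
\[
|Z(v)|\lesssim R^3t^2a^{1/2}\|\partial_ru(\cdot,v)\|_{L^2(dr)} .
\]
Proposition \ref{means} now yields $\|Z(\varrho\,\cdot)\|_{L^2(\sph)}\lesssim Rt^2a^{1/2}\|G\|$ for every $\varrho$. In general we decompose $G=\sum\chi_iG$ and use the Gaussian decay of $\rho$. This gives
\[
\|Z(\varrho\,\cdot)\|_{L^2(\sph)}\lesssim Rt^2\|g\| .
\]
Finally, $h=h^\flat$ contains only spherical harmonics of degree at most $1/t$ about the origin. So $\|h(\varrho\,\cdot)\|_{L^\infty(\sph)}\lesssim t^{-1}\|h(\varrho\,\cdot)\|_{L^2(\sph)}$, and
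\[
\|hZ\|\lesssim Rt\|g\|\,\|\ind_{|v|\ge R/8}h\|\lesssim t\|g\|\|\Lambda h\| .\qedhere
\]
\end{proof}

\section{Upper bounds for the trilinear form}\label{sec:tri}

We prove Lemma \ref{upper}. Let $M_j=\chi_{\le j-5}M$ for $j\ge5$, and $M_j=0$ for $j<5$. Then
\[
f\otimes M=\sum_j\Xi_j+\sum_{j\ge5}f_j\otimes M_j,\qquad \Xi_j=f_j\otimes(M-M_j).
\]

\subsection{The terms with Gaussian decay in both velocities}
We may assume $\kappa\ge1$. By \eqref{K1}, the inequality in \eqref{K2} holds for all $r>0$ if we set $\kappa=Cr^{A+2}$ for $r\ge r_0$. Let
\[
\F(\Theta)^2=\int J'(\theta,\Theta)^2\beta_{r_0}(d\theta)\approx\|\Psi(r_0,r_0\Omega/r)^{1/2}\Theta\|^2 .
\]
Cauchy--Schwarz and \eqref{EPsi} give $\Eb(\Theta,\Xi)\lesssim\F(\Theta)\F(\kappa\Xi)$. The weight $w=e^{-\epsilon(|v|^2+|v_*|^2)}$, with $\epsilon=10^{-6}$, commutes with $\Sa_\theta$ and $\Omega$. Hence
\[
\Eb(h\otimes g,\Xi_j)\lesssim\F(w\,h\otimes g)\,\F(\kappa w^{-1}\Xi_j).
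\]
By \eqref{Kprop} and \eqref{Nprop}, $N_0(e^{-\epsilon|v|^2}h)\lesssim|h|_D$. So \eqref{Tc} bounds the first factor by $C(\|g\||h|_D+|g|_D\|h\|)$.

For the second factor use $w\le e^{-\epsilon r^2/2}$, and apply \eqref{Tb} with $k=\kappa e^{-\epsilon r^2/2}$:
\begin{equation}\label{far}
\begin{aligned}
\F(\kappa w^{-1}\Xi_j)\le\F(kw^{-2}\Xi_j)&\lesssim\|e^{2\epsilon|v|^2}(M-M_j)\|_{W^{1,\infty}}N_0(e^{2\epsilon|v|^2}f_j)\\
&\lesssim e^{-cR_j^2}N_j(f_j).
\end{aligned}
\end{equation}
The last step holds because $f_j$ is supported in $|v|\le2R_j$ and, for $j\ge5$, $M-M_j$ is supported in $|v|\ge R_j/32$. These terms can therefore be summed over $j$.

\subsection{The terms with one fast particle}
Fix $j\ge5$ and put $R=R_j$. On the support of $f_j\otimes M_j$ we have $7R/16\le r\le3R$. Since $\theta\le\pi/2$, also $r/\sqrt2\le|v'-v_*|\le r$. So $|v|$ and $|v'|$ lie in $[R/8,8R]$, and we may replace $h$ by $\tilde h=\sum_{|i-j|\le3}h_i$. Write $e(r,\theta)=|\E_{r,\theta}(\tilde h\otimes g,f_j\otimes M_j)|$.

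The angles $\theta>1/(2R)$ have $\beta_r$-measure at most $\Psi(r,2R)\lesssim\Psi(R,R)$. By Cauchy--Schwarz and \eqref{Nprop}, they contribute at most
\[
C\Psi(R,R)\|g\|\|\tilde h\|\|f_j\|\lesssim\|g\|\sum_{|i-j|\le3}N_i(h_i)\,N_j(f_j).
\]
For the remaining angles define
\[
q_r(t)=\sup_{0<\theta\le1/(2R)}\min(1,t^2/\theta^2)\,e(r,\theta).
\]
This function satisfies the hypotheses of Proposition \ref{concave}, and $e(r,\theta)\le q_r(\theta)$ for $\theta\le1/(2R)$. Since $e$ is continuous in $\theta$, for each $t$ we can choose a measurable $\theta(r)$ which attains half the supremum. Absorb the sign of $\E_{r,\theta(r)}$ into $\zeta$. Then Proposition \ref{cancel}, with $\rho=M_j$, gives
\[
\int q_r(t)\,dr\lesssim\|g\|K(t,\tilde h)K(t,f_j)
\]
for $t\le1/(2R)$. The same bound holds for larger $t$, where $q_r$ is constant. By Proposition \ref{concave},
\[
\int dr\int q_r\,d\beta_r\lesssim\int\beta_R(dt)\int q_r(t)\,dr\lesssim\|g\|N_j(\tilde h)N_j(f_j).
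\]
Summing over $j$ proves the first inequality of Lemma \ref{upper}.

For the second, $\E(\Xi_j)^{1/2}\lesssim\F(\kappa^{1/2}\Xi_j)$ is bounded by \eqref{far}. The functions $f_j\otimes M_j$ have boundedly overlapping supports in $r$. By \eqref{EPsi}, \eqref{K1} and \eqref{Ta}, they satisfy $\E(f_j\otimes M_j)\lesssim N_j(f_j)^2$. \qed

\section{The main coercive inequality}\label{sec:coer}

The upper bound in Lemma \ref{coer} follows from Lemma \ref{upper} and $L\bP=0$. We prove the lower bound. Put $\Theta=f\odot M$, so that $\E(\Theta)=2\ang{Lf,f}$. By \eqref{K1}, $\Psi(r,1)\lesssim\ang{v_*}^Am(v)$ for $r\ge r_0$. Hence
\begin{equation}\label{mTheta}
\iint_{r\ge r_0}\Psi(r,1)\big(\Theta^2+f^2M_*\big)dv\,dv_*\lesssim\|m^{1/2}f\|^2 .
\end{equation}

\subsection{Comparison with Maxwell molecules}
\begin{proposition}\label{maxwell}
There is an absolute constant $\delta\in(0,1)$ such that, if $[M-\rho]\le\delta$, then for all $u\in L^2$ and $0<\theta\le\pi/2$,
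\[
K(\theta,u)\lesssim J(\theta,\ind_{r\ge\delta}\,u\odot\rho)+\theta\|u\| .
\]
\end{proposition}

\begin{proof}
We use the eigenvalues found by Wang Chang and Uhlenbeck \cite{WCU}; see also \cite{Bob,LMPX}. The form $\frac12\ang{u\odot M,(1-\Sa_\theta)\,u\odot M}$ is diagonal in the joint eigenspaces $\{\mathcal H=n,\ -\Delta_{\sph}=l(l+1)\}$. Its eigenvalues are
\[
1+\ind_{n=0}-\cos^n\tfrac\theta2\,P_l(\cos\tfrac\theta2)-\sin^n\tfrac\theta2\,P_l(\sin\tfrac\theta2)\ \ge 0.
\]
For $n\ge2$ the last term is $O(\theta^2)$. By \eqref{leg},
\[
1-\cos^n\tfrac\theta2\,P_l(\cos\tfrac\theta2)\gtrsim\min\big(1,\theta^2(n+l^2)\big).
\]
For $n\le1$, $\Lambda$ is bounded. Hence $K(\theta,u)\lesssim J(\theta,u\odot M)+\theta\|u\|$. Now write
\[
u\odot M=\ind_{r\ge\delta}\,u\odot\rho+\ind_{r\ge\delta}\,u\odot(M-\rho)+\ind_{r<\delta}\,u\odot M .
\]
By \eqref{Ta} and \eqref{Tb}, the last two terms contribute at most $C\delta K(\theta,u)$, which can be absorbed.
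\end{proof}

\subsection{Localization}
We claim that
\begin{equation}\label{garding}
|f|_D^2\lesssim\ang{Lf,f}+\|m^{1/2}f\|^2 .
\end{equation}
Let $j\ge j_1$, where $j_1$ is so large that $[M-M_j]\le\delta$. The multiplier $W_j=\chi_j\odot\chi_{\le j-5}$ is supported where $\ind_j=\ind_{R_j/4\le r\le4R_j}$ equals $1$. It satisfies $|W_j|+|\nabla_\omega W_j|\lesssim1$ and
\[
f_j\odot M_j=W_j\Theta-(\chi_{\le j-5}f)\odot(\chi_jM).
\]
Proposition \ref{maxwell}, \eqref{Td} and \eqref{Ta} give
\[
K(\theta,f_j)\lesssim J(\theta,\ind_j\Theta)+\theta\|\ind_j\Theta\|+\theta\|f_j\|+e^{-cR_j^2}K(\theta,\chi_{\le j-5}f).
\]
Square this, integrate against $\beta_{R_j}$, and sum. By \eqref{K1}, \eqref{EPsi}, \eqref{Nprop} and \eqref{mTheta},
\[
\sum_{j\ge j_1}N_j(f_j)^2\le C\big(\E(\Theta)+\|m^{1/2}f\|^2\big)+Ce^{-cR_{j_1}^2}|f|_D^2,
\]
where $C$ is independent of $j_1$. Fix $j_1$ so that the last coefficient is at most $1/2$.

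For $j<j_1$ we dilate. Let $T=r_0/\delta$, and fix $B\ge4R_{j_1}$ such that $\rho=\chi(\cdot/B)M$ satisfies $[M-\rho]\le\delta$. Put $\varphi(v)=\rho(v/T)/M(v)$ and $u(v)=(\varphi f)(Tv)$. Then
\[
(u\odot\rho)(v,v_*)=\big((\varphi\otimes\varphi)\Theta\big)(Tv,Tv_*).
\]
Dilations commute with $\Omega$. So Proposition \ref{maxwell} and \eqref{Td} give, with $\ind=\ind_{r_0\le r\le4BT}$,
\[
K(\theta,\varphi f)\lesssim J(\theta,\ind\Theta)+\theta\|\ind\Theta\|+\theta\|\varphi f\| .
\]
For $j<j_1$ the function $\chi_j/\varphi$ is smooth, radial and compactly supported. Thus $K(\theta,f_j)\lesssim K(\theta,\varphi f)$. Integrating the square against $\beta_{r_0}$ completes the proof of \eqref{garding}.

\subsection{The term without derivatives}
Let $\Pi$ be the mean over $\omega\in\sph$. By \eqref{EPsi},
\begin{equation}\label{cutoff}
\iint\Psi(r,1)\,|(1-\Pi)\Theta|^2\,dv\,dv_*\lesssim\ang{Lf,f}.
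\end{equation}
The mean of $M$ over any sphere of radius $r/2$ is $O(r^{-2})$. Therefore
\[
|\Pi\Theta|^2\le4\,\Pi(M_*)\,\Pi(f^2M_*)\lesssim r^{-2}\,\Pi(f^2M_*).
\]
With \eqref{mTheta}, this shows for $R\ge r_0$ that
\[
\iint_{r\ge R}\Psi(r,1)\Theta^2\,dv\,dv_*\lesssim\ang{Lf,f}+R^{-2}\|m^{1/2}f\|^2 .
\]
Restrict the integral to $|v|\ge R+1$ and $|v_*|\le1$, where $|f(v)|\lesssim|\Theta|+M(v)|f(v_*)|$. For a large fixed $R$ we obtain
\begin{equation}\label{local}
\|m^{1/2}f\|^2\lesssim\ang{Lf,f}+\|f\|^2_{L^2(|v|\le R+1)} .
\end{equation}

We now use the spectral gap of Baranger and Mouhot \cite[Theorem 1.1]{BM} for the kernel $\ind_{r\ge r_0}$. It states that
\[
\iint_{r\ge r_0}\int_{\sph}e^{-|v|^2-|v_*|^2}(\phi'+\phi'_*-\phi-\phi_*)^2\,d\sigma\,dv\,dv_*\ge c(r_0)\inf_q\int e^{-|v|^2}(\phi-q)^2dv,
\]
where $q$ ranges over the span of $1$, $v_i$, $|v|^2$. Take $\phi=f/M$. The left side is then a constant times $\iint_{r\ge r_0}\mu\mu_*|(1-\Pi)\Theta|^2$, and $\mu\mu_*\le e^{-r^2/4}\lesssim\Psi(r,1)$ for $r\ge r_0$. So by \eqref{cutoff} there is $p\in\mathcal N$ with $\|M(f-p)\|^2\lesssim\ang{Lf,f}$.

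Applying \eqref{local} and \eqref{garding} to $f-p$ gives $|f-p|_D^2\lesssim\ang{Lf,f}$. Since $(I-\bP)f=(I-\bP)(f-p)$, Lemma \ref{coer} follows. \qed

\section{De-coupled space-time estimates and global existence}\label{sec:glob}

We argue one Fourier mode at a time, as in \cite{DLSS}. The interaction functional is of the kind used by Kawashima \cite{Ka} and, in the form of macroscopic equations, by Guo \cite{Guo}. All forms are extended to complex-valued functions. Let $\lambda_0=c\nu_0$ with $c$ small, and put
\[
\mathcal G(u)=\sup_{t\le T}e^{\lambda_0t}\|u(t)\|+\|e^{\lambda_0t}u\|_{L^2(0,T;D)},\qquad T\le\infty .
\]

\subsection{The linear problem}
\begin{lemma}\label{linear}
Let $n\in\mathbb Z^3$, $u_0\in L^2$, and $e^{\lambda_0t}G\in L^2(0,T;D')$ with $\bP G=0$. If $n=0$, assume also $\bP u_0=0$. Then
\[
\partial_tu+i(n\cdot v)u+Lu=G,\qquad u(0)=u_0,
\]
has a unique solution in $L^\infty_tL^2\cap L^2_tD$. It is continuous in $L^2$ and satisfies
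\[
\mathcal G(u)\lesssim\|u_0\|+\|e^{\lambda_0t}G\|_{L^2(0,T;D')} .
\]
If $T=\infty$, then $\|u(t)\|\to0$.
\end{lemma}

\begin{proof}
First let $T<\infty$. Replace $n\cdot v$ by $(n\cdot v)\chi_{\le k}$. By Lemma \ref{coer}, Lions's theorem for coercive variational problems \cite[Chapter 3]{LM} applies in $D\cap L^2$. Its bounds are independent of $k$, and a weak limit gives a solution.

For any solution $u$ and any radial $\varphi\in C_c^\infty$, the function $\varphi u$ lies in $L^2_t(D\cap L^2)$ and its time derivative lies in the dual space. Hence $\varphi u$ is continuous in $L^2$, and
\begin{equation}\label{energy}
\tfrac12\tfrac d{dt}\|\varphi u\|^2=\operatorname{Re}\ang{G-Lu,\varphi^2u}.
\end{equation}
Take $\varphi=\chi_{\le k'}-\chi_{\le k}$. Then $\varphi^2u\to0$ in $L^2_tD$ as $k,k'\to\infty$, so $\chi_{\le k}u\to u$ in $L^2$ uniformly in time. This gives continuity, the identity \eqref{energy} with $\varphi=1$, and uniqueness.

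If $n=0$, then $\bP u=0$ for all $t$. Otherwise rotate so that $n$ points along the first axis. Let $\mathsf B=(I-\bP)v_1$ act on $\mathcal N$, and put
\[
y=\bP u,\quad \alpha=\ang{u,M},\quad \jmath=\ang{u,v_1M},\quad \xi=\mathsf B^*u,\quad e=|(I-\bP)u|_D+|G|_{D'} .
\]
The kernel of $\mathsf B$ is spanned by $M$, so $|\jmath|\le\|y-\alpha M\|\approx\|\mathsf By\|$. Also $\|\xi\|\lesssim e$. Testing the equation with polynomials times $M$ gives
\begin{gather*}
\|\dot y\|\lesssim|n|(\|y\|+e),\qquad \dot\xi=-i|n|\mathsf B^*\mathsf By+O(|n|e),\\
\dot\alpha=-i|n|\jmath,\qquad \dot\jmath=-i|n|\alpha+O\big(|n|(\|\mathsf By\|+e)\big).
\end{gather*}
For a small fixed $\delta_1$, the functional $\mathcal I=|n|^{-1}\operatorname{Im}(\ang{\xi,y}+\delta_1\jmath\bar\alpha)$ therefore satisfies $|\mathcal I|\lesssim\|u\|^2$ and
\[
\dot{\mathcal I}\le-\|\mathsf By\|^2-\delta_1|\alpha|^2+C\delta_1\|\mathsf By\|\|y\|+Ce(\|y\|+e)\le-c_1\|y\|^2+Ce^2 .
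\]
Let $E=\|u\|^2+\delta_2\mathcal I$ with $\delta_2$ small, where $\mathcal I=0$ if $n=0$. Then $E\approx\|u\|^2$, and Lemma \ref{coer} gives $\dot E+c_2|u|_D^2\le C|G|_{D'}^2$. With \eqref{Dlow}, this proves the estimate, uniformly in $T$.

When $T=\infty$, the function $\|\chi_{\le k}u(t)\|^2$ and its derivative are integrable, so it tends to zero. The convergence $\chi_{\le k}u\to u$ is uniform on $[0,\infty)$. Hence $\|u(t)\|\to0$.
\end{proof}

\subsection{Global existence}
Given $f$, let $\Phi f$ solve the linear problem with data $f_0$ and source $\Gamma(f,f)$. Write $\mathcal G_n(f)=\mathcal G(\hat f(\cdot,n))$. By Lemmas \ref{upper} and \ref{linear},
\begin{equation}\label{conv}
\mathcal G_n(\Phi f)\lesssim\|\hat f_0(n)\|+\sum_l\mathcal G_{n-l}(f)\,\mathcal G_l(f),
\end{equation}
and there is a corresponding bound for differences. So for $T=\infty$ the map $\Phi$ is a contraction on a small ball in the norm $\sum_n\mathcal G_n$. This gives existence and Lipschitz dependence.

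Multiply \eqref{conv} by $\ang n^N\lesssim\ang{n-l}^N+\ang l^N$ and apply Young's inequality. If $\eta_0$ is small, the iterates starting from zero satisfy
\[
\sum_n\ang n^{2N}\mathcal G_n^2\lesssim\|f_0\|^2_{L^2_vH^N_x},
\]
and so does their limit. This is the bound in Theorem \ref{main}. Dominated convergence in $n$ gives $f(t)\to0$.

Let $\tilde f\in X_T$ be any solution with the same data. By Lemma \ref{linear} its modes are continuous. So $\phi(\tau)=\|\tilde f\|_{X_\tau}$ is continuous, with $\phi(0)\le\eta_0$ and $\phi\le C\eta_0+C\phi^2$. Thus $\tilde f$ stays in the small ball, and $\tilde f=f$. If $N>3/2$ and $\tilde f\in L^\infty_tL^2_vH^N_x\cap L^2_tD_vH^N_x$, then $\Gamma(\tilde f,\tilde f)\in L^2_tD'_vH^N_x$. Lemma \ref{linear} then puts $\tilde f$ in $X_T$.

\subsection{Positivity}
The function $u=M+f$ satisfies $(\partial_t+v\cdot\nabla_x)u=\Gamma(u,u)$. Write $u=u_+-u_-$. By \eqref{Kprop}, $|u_-|_D\lesssim|u|_D$. We have
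\[
\frac12\frac d{dt}\int\|u_-\|^2dx=-\int\ang{\Gamma(u,u),u_-}\,dx .
\]
To justify this, mollify $u$ in $(t,x)$ and apply the chain rule with the weight $\chi_{\le k}$. The mollified right sides converge strongly in $L^2_{t,x}D'$, and the negative parts converge weakly in $L^2_{t,x}D$. Then let $k\to\infty$.

By \eqref{weak}, $\ang{\Gamma(u_+,u_+),u_-}\ge0$, because the loss term vanishes. Since $u_+=M+f+u_-$, it follows that
\begin{align*}
-\ang{\Gamma(u,u),u_-}&\le\ang{\Gamma(u_+,u_-)+\Gamma(u_-,u),u_-}\\
&=-\ang{Lu_-,u_-}+\ang{\Gamma(f+u_-,u_-)+\Gamma(u_-,f),u_-}.
\end{align*}
At each $(t,x)$ we have $\|u_-\|\le\|f\|\lesssim\eta_0$. So Lemmas \ref{upper} and \ref{coer} bound the last line by $C(1+|f|_D^2)\|u_-\|^2$. The function $\sup_x|f|_D^2$ is integrable in time. If $F_0\ge0$, Gronwall's inequality gives $u_-=0$.

\subsection{Absence of a rate}
Fix $\varphi_i\in C_c^\infty(\R^3)$ dual to a basis $p_i$ of $\mathcal N$, and set $Yf=\sum\ang{f,p_i}\varphi_i$. Then
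\begin{equation}\label{Y}
\bP(I-Y)=0,\qquad |Yf|\le C\|f\|M .
\end{equation}
Suppose $\nu_0=0$. Then $\Psi(R,R)\to0$ along some sequence $R\to\infty$. Let $e_R=R^{-3/2}e(\cdot/R)$, where $e\ge0$ is smooth, radial, of norm $1$, and supported in $1\le|v|\le2$. Since $\|\Lambda\chi_je_R\|\lesssim R$, we have $|e_R|_D^2\lesssim\Psi(R,R)$.

Take $f_0=\eta(I-Y)e_R$ with $\eta$ small, so that $F_0\ge0$. By \eqref{pert} and the bounds already proved,
\[
|\ang{f(T)-f_0,e_R}|\lesssim\eta\,T^{1/2}\Psi(R,R)^{1/2}.
\]
Since $Ye_R\to0$, we get $\|f(T)\|\ge\frac12\|f_0\|$ for large $R$ in the sequence. This completes the proof of Theorem \ref{main}. \qed

\section{Ill-posedness beyond the threshold}\label{sec:ill}

Let $\gamma$ and $b$ be as in Theorem \ref{range}, on which constants may now depend. The first assertion of that theorem was checked in the introduction. We assume $\gamma+2s(b)\le-3/2$.

A spatially homogeneous weak solution is a function $F=\mu+Mf$, with $f$ weakly continuous in $L^2$, such that
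\begin{equation}\label{hom}
\frac d{dt}\int F\varphi\,dv=\iint FF_*\,r^\gamma\int b(d\theta)\av(\varphi'-\varphi)\,dv\,dv_*,\qquad \varphi\in C_c^\infty .
\end{equation}
Here $|\av(\varphi'-\varphi)|\le C_\varphi\ang r^2\theta^2$. Since $\gamma>-3$, the right side is at most $C_\varphi\|F/M\|^2$.

\subsection{A divergent integral}
\begin{proposition}\label{dini}
For every $K>0$ there is $r_1\in(0,1)$ such that
\[
\limsup_{\lambda\to\infty}\int_{r_1}^1r^{2\gamma+2}\,\frac{\psi(r\lambda)^2}{\psi(\lambda)^2}\,dr>K^2 .
\]
\end{proposition}

\begin{proof}
This is a standard argument on indices; compare \cite{BGT}. Suppose the claim fails for some $K$, and put $u(\lambda)=\lambda^{2\gamma+3}\psi(\lambda)^2$ and $K'=2K^2$. Then for each $r_1<1/2$ and all large $\lambda$,
\[
\int_{r_1\lambda}^\lambda u(y)\frac{dy}y\le K'u(\lambda).
\]
So $U(y)=\int_\lambda^yu(y')\,dy'/y'$ satisfies $U\le K'yU'$ on $[\lambda,\lambda/r_1]$. Therefore
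\[
K'u(\lambda/r_1)\ge U(\lambda/r_1)\ge(2r_1)^{-1/K'}U(2\lambda)\ge c_\gamma(2r_1)^{-1/K'}u(\lambda).
\]
For small $r_1$ we get $u(\lambda/r_1)\ge2u(\lambda)$ for all large $\lambda$. Iterating gives $u(\tau\lambda)\ge c\tau^\delta u(\lambda)$ for all $\tau,\lambda\ge1$ and some $c,\delta>0$. This implies $\gamma+2s(b)>-3/2$, a contradiction.
\end{proof}

\subsection{Weak limits of oscillating solutions}
Let $\lambda_n\to\infty$ and $\psi_n=\psi(\lambda_n)$. Since $b$ has infinite mass, $\psi_n\to\infty$. Consider the images of the probability measures $\psi_n^{-1}\min(1,\lambda_n^2\theta^2)\,b(d\theta)$ under $\theta\mapsto y=\lambda_n\theta$. After passing to a subsequence, they converge weakly on $[0,\infty]$ to a probability measure $\mathfrak m$. With $z_\perp=(z_2,z_3)$ and the Bessel function $J_0$, define
\[
\varsigma(z)=\int\frac{1-J_0(y|z_\perp|/2)}{\min(1,y^2)}\,\mathfrak m(dy),\qquad
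\varpi(r)=\int\frac{\min(1,r^2y^2)}{\min(1,y^2)}\,\mathfrak m(dy).
\]
Then $\varpi(r)=\lim\psi(r\lambda_n)/\psi_n$ and $\varsigma(z)\approx\varpi(|z_\perp|)\lesssim\ang z^2$, with absolute constants. For $0<k\le1$ put
\[
a_k[G]=\big(|z|^\gamma\varsigma(kz)\big)*G .
\]

\begin{proposition}\label{frozen}
Let $F^n$ be weak solutions on $[0,T]$ with $\sup_{n,t}\|F^n(t)/M\|<\infty$. Suppose that, weakly in $L^2$, $F^n(0)\rightharpoonup\bar F$ and $e^{-ik\lambda_nv_1}F^n(0)\rightharpoonup H$, where $\bar F/M$ is bounded. Then for every $\tau\ge0$,
\[
e^{-ik\lambda_nv_1}F^n(\tau/\psi_n)\rightharpoonup e^{-\tau a_k[\bar F]}H .
\]
\end{proposition}

\begin{proof}
Rescale time by $t=\tau/\psi_n$. By \eqref{hom}, $F^n(\tau)\rightharpoonup\bar F$ for every $\tau$. We have
\[
\av e^{-ik\lambda(v_1'-v_1)}=e^{ik\lambda z_1\sin^2(\theta/2)}J_0\big(\tfrac12k\lambda|z_\perp|\sin\theta\big).
\]
This differs from $1$ by $O(\ang r^2\min(1,y^2))$, where $y=\lambda\theta$. For fixed $z$ with $z_\perp\ne0$, it differs from $J_0(ky|z_\perp|/2)$ by $o(1)\min(1,y^2)$ as $\lambda\to\infty$, uniformly in $\theta$. Indeed, use Taylor's formula for bounded $y$ and the decay of $J_0$ for large $y$. Hence
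\[
\varsigma_n(z):=\psi_n^{-1}\int\big(1-\av e^{-ik\lambda_n(v_1'-v_1)}\big)b(d\theta)\longrightarrow\varsigma(kz)
\]
almost everywhere, and $|\varsigma_n|\lesssim\ang r^2$. Also
\[
\int\big|\av\big[e^{-ik\lambda_n(v_1'-v_1)}(\varphi'-\varphi)\big]\big|\,b(d\theta)\le C_\varphi\ang r^2\int\theta\min(1,\lambda_n\theta)\,b(d\theta)\le C_\varphi\ang r^2\psi_n^{1/2}.
\]
Testing \eqref{hom} with $e^{-ik\lambda_nv_1}\varphi$ shows that $H^n=e^{-ik\lambda_nv_1}F^n$ satisfies
\[
\frac d{d\tau}\int H^n\varphi\,dv=-\int H^n\varphi\,\big[(|z|^\gamma\varsigma_n)*F^n\big]dv+O(\psi_n^{-1/2}).
\]
Convolution with a locally integrable kernel of polynomial growth is compact from $M\cdot L^2$ to $L^2_{\rm loc}$. So for each $\tau$ the bracket converges to $a_k[\bar F]$ in $L^2_{\rm loc}$, with a uniform bound. By Arzel\`a--Ascoli in the weak topology, the $H^n$ have limit points, and each of them solves $\partial_\tau H=-a_k[\bar F]H$. The coefficient is locally bounded, so this solution is unique.
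\end{proof}

\subsection{Proof of Theorem \ref{range}}
There is $C_0$, independent of the sequence $\lambda_n$, such that $|a_k[G]|\le C_0$ on the unit ball whenever $|G|\le3\mu$.

Given $K$, choose $\lambda_n$ by Proposition \ref{dini}. Then $|z|^\gamma\varsigma(z)$ has $L^2$ norm $\gtrsim K$ on $r_1<|z|<1$. Also $\varsigma(kz)\approx\varsigma(z)$ for $1/4\le k\le1$. By duality there is $g\ge0$, smooth and supported in the unit ball, with $\|g\|=1$ and $a_1[Mg](0)\gtrsim K$. By continuity there is $\ell\in(0,1)$ such that
\[
a_k[Mg](v)\ge c_0K\qquad\text{for }|v|\le\ell,\ \ 1/4\le k\le1,
\]
where $c_0$ is independent of $K$. Fix $\varphi\ge0$, smooth and supported in $|v|\le\ell$, with $\|\varphi\|=1$. Let $\eta'$ and $\epsilon'$ be small fixed multiples of $\eta$ and $\min(\epsilon,\eta)$. They are chosen before $K$. We use the operator $Y$ from \eqref{Y}.

For (i), take
\[
f_0^n=\eta'(I-Y)\big(\varphi\cos(\lambda_nv_1)-g\big).
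\]
If $K$ is large, then $a_1[\bar F]\le C_0-c_0\eta'K\le-1$ for $|v|\le\ell$. Suppose every $f_0^n$ had a solution bounded by $C$. Proposition \ref{frozen}, with $H=\eta'M\varphi/2$, would give $\liminf\|f^n(\tau/\psi_n)\|\ge\eta'e^\tau/2$ for every $\tau$. This is impossible.

For (ii), choose $K$ so that $c_0\epsilon'K\ge4C_0$. We use the Fej\'er kernel
\[
\mathcal K_p(x)=p^{-1/2}\sum_{|q|<p}(1-|q|/p)\,e^{iqx}\ge0,
\]
which has mean $p^{-1/2}$ and mean square at most $2$. Take
\[
f_0^n=\eta'(I-Y)\big[\varphi\,\mathcal K_p(\lambda_nv_1/p)\big],\qquad \tilde f_0^n=f_0^n+\epsilon'(I-Y)g .
\]
For large $n$ these data have the required sizes, and by \eqref{Y} both densities are non-negative. If $p$ is large, the weak limit of $F^n(0)$ is at most $2\mu$. So on $|v|\le\ell$ the two coefficients in Proposition \ref{frozen} satisfy $a_k\le C_0$ and $\tilde a_k\ge3C_0$, for $1/4\le k\le1/2$.

Suppose (ii) fails for all large $n$, and take solutions which violate it. Let $\tau=1/C_0$ and $k=q/p$, where $p/4\le q\le p/2$. The weak limit of $e^{-ik\lambda_nv_1}(f^n-\tilde f^n)(\tau/\psi_n)$ is
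\[
d_q=\eta'p^{-1/2}(1-k)\big(e^{-\tau a_k}-e^{-\tau\tilde a_k}\big)\varphi,\qquad \|d_q\|\ge\tfrac18\eta'p^{-1/2}.
\]
There are at least $p/5$ such values of $q$. By the Riemann--Lebesgue lemma the corresponding oscillations are asymptotically orthogonal. Hence
\[
\liminf\|(f^n-\tilde f^n)(\tau/\psi_n)\|^2\ge\sum_q\|d_q\|^2\ge\eta'^2/320 .
\]
For small $c$ this is a contradiction, and (ii) follows. \qed

\subsection{Bounds on the momentum transfer do not suffice}
Let $b$ be as above and $\beta_r=\delta_{\pi/2}+\ind_{[1,2]}(r)\,b$. Then $\Psi(r,1)\approx1$ for all $r>0$. Proposition \ref{frozen} holds with $|z|^\gamma$ replaced by $\ind_{[1,2]}(|z|)$, because the atom contributes only $O(1/\psi_n)$. Take $\varphi$ supported in $|v-v_0|\le1$, and
\[
f_0^n=(I-Y)\big(\eta'\varphi\cos(\lambda_nv_1)-2\chi((v-v_0)/3)M\big).
\]
These data are small when $\eta'$ is small and $|v_0|$ is large. We have $\bar F=-\mu$ for $|v-v_0|\le3$, so $a_1[\bar F]$ is negative on the support of $\varphi$. Thus conclusion (i) of Theorem \ref{range} holds for this kernel too.

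\section*{Appendix: intermolecular potentials}

Let $\phi\in C^1(0,\infty)$ tend to zero at infinity. Assume that for some $x_1$ we have $\phi'(x_1)\ne0$, that $|x\phi'|$ is non-increasing on $[x_1,\infty)$, and that $\int_{x_1}^\infty x^3\phi'^2\,dx<\infty$. Near $0$ assume that either $\phi'$ is bounded, or $|x\phi'|\approx x^{-n}$ for some $n>0$. Constants may now depend on $\phi$.

At energy $E=r^2/4$ and impact parameter $p$, the deflection angle is
\[
\vartheta=\pi-2p\int_{x_0}^\infty\frac{dx}{x^2\sqrt{1-p^2/x^2-\phi(x)/E}},
\]
where $x_0$ is the distance of closest approach. Where this is undefined, make any measurable choice. The kernel $\beta_r$ is the image of $2\pi r\,p\,dp$ under $\theta=\operatorname{dist}(\vartheta,\pi\mathbb Z)$, restricted to $\theta>0$.

\begin{corollary}
Theorem \ref{main} applies to this kernel. Moreover, $\nu_0>0$ if and only if $|x\phi'|\approx x^{-n}$ near $0$ with $n\ge2$.
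\end{corollary}

For example, unweighted $L^2_v$ data relax exponentially for the Lennard-Jones potential. For the Morse and Yukawa potentials they relax with no uniform rate.

\begin{proof}
Let $W(x)=\sup_{y\ge x}|y\phi'(y)|$ and $\Sigma(t)=\int_0^\infty\min(1,t^2W^2)\,x\,dx$. We claim that for $\lambda\ge1$,
\begin{equation}\label{pot}
\Psi(r,\lambda)\lesssim r\Sigma(\lambda/r^2)\ \text{ for all }r,\qquad \Psi(r,\lambda)\gtrsim r\Sigma(\lambda/r^2)\ \text{ for large }r .
\end{equation}
Since $\Sigma$ is non-decreasing and $\Sigma/t^2$ is non-increasing, this gives \eqref{K1}, and \eqref{K2} with $\kappa=C/r$. It also gives $\Psi(r,r)\approx r\Sigma(1/r)$. As $t\to0$, we have $\Sigma\approx t^{2/n}$ if $n>1$, and $\Sigma\lesssim t^2\log(1/t)$ in the other cases. This proves the criterion for $\nu_0$.

To prove \eqref{pot}, put $W^*(x)=W(x)+\int_1^\infty W(sx)\,ds/s\ge W+|\phi|$. Let $y(x)=x\sqrt{1-\phi/E}$, which is Firsov's classical substitution. If $W^*(a)\le E/10$ and $y(a)\le p$, then $y$ is increasing on $[a,\infty)$ and
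\begin{equation}\label{firsov}
\vartheta=2\int_0^{\pi/2}\frac{-x\phi'(x)}{2(E-\phi(x))-x\phi'(x)}\,d\alpha,\qquad y(x)=\frac p{\cos\alpha}.
\end{equation}
The denominator lies in $[E,3E]$, so $\theta=|\vartheta|\le\pi W(a)/E$. Taking $a=p/2$ shows that $\theta\lesssim W^*(p/2)/E$ in all cases. By Minkowski's inequality, the norm of $W^*$ in $L^2(x\,dx)$ on any half-line $[a,\infty)$ is at most twice that of $W$. Applying this on the half-line where $tW\le1$ gives the upper bound in \eqref{pot}.

For the lower bound let $E$ be large and $t=\lambda/E$. Choose $\tau>1$ with $W(\tau^4x_1)>0$. For $p\ge\tau x_1$ the integrand in \eqref{firsov} has one sign, and $x\le\tau^2p$ when $\cos\alpha\ge1/\tau$. So $\theta\gtrsim W(\tau^2p)/E$, and
\[
\Psi(r,\lambda)/r\gtrsim\int_{\tau^3x_1}^\infty\min(1,t^2W^2)\,x\,dx\gtrsim\min(1,t^2).
\]
This controls the part of $\Sigma(t)$ coming from any fixed half-line on which $W$ is bounded. In particular it settles the case of bounded $\phi'$.

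If $|x\phi'|\approx x^{-n}$ near $0$, take $C$ large and $a_1$ small. For $CE^{-1/n}\le p\le a_1$, formula \eqref{firsov} gives $E\theta\ge cp^{-n}-C'\gtrsim p^{-n}$. This controls the part of $\Sigma(t)$ coming from that interval. The remaining part is $O(E^{-2/n})$. Since $\lambda\ge1$, it is controlled by the contribution of $CE^{-1/n}\le p\le2CE^{-1/n}$.
\end{proof}

\end{document}
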